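\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round,authoryear]{natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbf E}
\newcommand{\prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\risk}{\mathfrak R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}
\def\hat{\widehat}
\def\tilde{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Optimal rates for estimating the outliers in a multivariate Gaussian model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe $n$ Gaussian vectors of dimension $p$ with unknown covariance, $k$ of which have been
shifted by unknown vectors of Mahalanobis norm at most $M\sqrt p$. Balmand and Dalalyan estimated
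the corresponding corruption matrix in three norms under the condition $kp(M^2+\log n)\lesssim n$.
We remove this condition. Our estimator uses neither $k$ nor $M$, and its risk bound holds for every
$M$ when $k$ and $p$ are below a constant fraction of $n$. Given a constant-factor approximation of
the covariance, it is computed by convex programming. For $M\ge1$, we also determine the minimax
rate in the three norms, up to universal constants, whenever $kp\le n^2/\log^{62}n$. A restriction
of this kind is necessary: we prove that the same formula is false when
$kp\gg n^2\log\log n/\log n$.
\end{abstract}

\section{Introduction}

When a Gaussian sample contains outliers, one may want to know which observations were corrupted
and by how much. \citet{BD} measure the corruption of a coordinate by its effect on the residual of
the regression of that coordinate on the others. They estimate the matrix of these effects by a
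convex program. Their guarantee allows about $n/(p\log n)$ outliers of moderate size, and they
report that the method itself deteriorates when the outliers are large.

This paper treats a constant proportion of outliers of any size. The difficulty is that outliers
bias the estimated precision matrix, and a large outlier then multiplies this error by its own
length. We therefore estimate the precision matrix separately in the direction of each
observation, with an error that does not grow with the dimension. Our lower bounds show that the
resulting terms in the risk cannot be avoided.

\subsection{Mathematical framework}

We observe $X_i=Y_i+E_i\in\R^p$ for $i\in[n]=\{1,\dots,n\}$, where $p\ge2$. As in the theorems of
\citet{BD}, the mean is zero and the following conditions hold.
\begin{description}
\item[(C1)] The $Y_i$ are independent $\mathcal N_p(0,\Sigma)$ vectors, and
$\Omega=(\omega_{jl})=\Sigma^{-1}$ exists.
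\item[(C2)] The $E_i$ are deterministic. The set $O=\{i:E_i\ne0\}$ has at most $k$ elements, and
$E_i^\top\Omega E_i\le M^2p$ for all $i$.
\end{description}
Let $\calM(k,M)$ be the set of such parameters and let $I=[n]\setminus O$. The target is the
$n\times p$ corruption matrix $\Theta^*=n^{-1/2}E\,\Omega\diag(\Omega)^{-1}$, where $E$ has rows
$E_i^\top$. With $\phi_j=\omega_{jj}^{-1/2}$,
\begin{equation}\label{eq:model}
X_i^\top\Omega e_j/\omega_{jj}=\sqrt n\,\Theta^*_{ij}+\phi_j\varepsilon_{ij},\qquad
\varepsilon_{ij}\sim\mathcal N(0,1).
\end{equation}

\subsection{Notation}

The symbol $\|\cdot\|$ denotes the Euclidean norm or the operator norm, and
$\|u\|_\Omega^2=u^\top\Omega u$. The canonical basis is $(e_j)$. The letters $C,c$ denote positive
universal constants that may change from line to line. The small constant $c_0$ in the theorems is
chosen after all the others. Since the hypotheses imply $n\ge1/c_0$, we may always assume that $n$
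is large.

Set $\|\Theta\|_{q,q'}=(\sum_i\|\Theta_{i,\bullet}\|_q^{q'})^{1/q'}$ and
$\phi_{\max}=\max_j\phi_j$. We use the three normalized losses
\[
\calL_{q,q'}(\hat\Theta)=\frac{\sqrt n\,\|\hat\Theta-\Theta^*\|_{q,q'}}
{\phi_{\max}\,p^{1/q}\,k^{1/q'}},\qquad (q,q')\in\{(1,1),(2,1),(2,2)\}.
\]
A statement about $\calL$ refers to all three. By the Cauchy--Schwarz inequality, the zero
estimator has $\calL\le M\sqrt p$. Theorem~1 of \citet{BD} states, for $k=|O|$, that their
estimator satisfies with probability at least $1-3\delta$
\begin{equation}\label{eq:BD}
\calL\le C\sqrt{\log(2np/\delta)}\qquad\text{provided that}\qquad
40kp\big(13\log(2np/\delta)+2(1+M)^2\big)\le n-k .
\end{equation}

\subsection{Construction of the robust estimator}\label{sec:est}

Fix $\delta\in(0,1)$ and put
\[
\ell=\log\frac e\delta,\quad d=p+\log\frac n\delta,\quad
T=\Big\lfloor\frac1{16}\log\frac nd\Big\rfloor,\quad \kappa=256,\quad
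\lambda=1-\frac1{2\kappa},\quad t_s=\lambda^{1-s}.
\]
Let $J$ be the largest integer with $t_J^2\le T$. Split the sample at random into two halves. In
each half, draw at random disjoint blocks: four of size $m=\lfloor n/12\rfloor$ and $2J$ of size
$m'=\lfloor m/J\rfloor$. We first explain how one half estimates $w^\top\Omega w$ for a given
$w\neq0$.

\paragraph{Preconditioning.} The first block is used to find a matrix $A$ such that
\begin{equation}\label{eq:A}
\Sigma\preceq A\preceq\kappa\Sigma ;
\end{equation}
see Lemma~\ref{lem:A}. Choose an orthogonal matrix $U$ that maps $A^{-1/2}w$ to a positive multiple
of $e_1$, and write $UA^{-1/2}X_i=(y_i,z_i)\in\R\times\R^{p-1}$. Given $A$ satisfying \eqref{eq:A},
the rows outside the first block follow the regression model
\begin{equation}\label{eq:reg}
z_i=g_i+f_i,\qquad y_i=z_i^\top\beta+\theta_i+\phi\varepsilon_i .
\end{equation}
Here $g_i\sim\mathcal N(0,\Gamma)$ and $\varepsilon_i\sim\mathcal N(0,1)$ are all independent, and
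$(f_i,\theta_i)$ is deterministic and zero for $i\in I$. The number $\phi^2$ and the eigenvalues of
$\Gamma$ lie in $[1/\kappa,1]$. Moreover,
\begin{equation}\label{eq:id}
w^\top\Omega w=\frac{w^\top A^{-1}w}{\phi^2},\qquad
\frac{X_i^\top\Omega w}{w^\top\Omega w}=\frac{y_i-z_i^\top\beta}{(w^\top A^{-1}w)^{1/2}} .
\end{equation}

\paragraph{Pilot regressions.} On a block $\mathcal B$, compute weights by the semidefinite program
\begin{equation}\label{eq:sdp}
\text{maximize }\sum_{i\in\mathcal B}\pi_i\quad\text{subject to}\quad 0\le\pi_i\le1,\quad
\sum_{i\in\mathcal B}\pi_iz_iz_i^\top\preceq4|\mathcal B|\,\mathbf I .
\end{equation}
Let $\Phi(a)=\sqrt{1+a^2}$. Compute $\hat\beta_0$ on a block of size $m$, and then
$\hat\beta_1,\dots,\hat\beta_J$, each on a new block of size $m'$, by
\begin{equation}\label{eq:pilot}
\hat\beta_0\in\argmin_b\sum_i\pi_i\Phi(y_i-z_i^\top b),\qquad
\hat\beta_s=\hat\beta_{s-1}+
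\frac{\sum_i\pi_iz_i\sin\big(t_s(y_i-z_i^\top\hat\beta_{s-1})\big)}
{t_s\sum_i\cos\big(t_s(y_i-z_i^\top\hat\beta_{s-1})\big)} .
\end{equation}
Set $\hat\beta=\hat\beta_J$. Repeat on unused blocks to get a second pilot $\hat\beta'$.

\paragraph{Residual variance.} For $a\in\R^m$, define
\begin{equation}\label{eq:V}
V_\tau(a)=-\frac2\tau\log\Big|\frac1m\sum_i\cos(\sqrt\tau a_i)\Big|,\qquad
V(a)=\min_{\tau\in[T]}\big\{V_\tau(a)+e^{2\tau}\sqrt{\ell/n}\big\}.
\end{equation}
On the last block, let $a_i=y_i-z_i^\top(\hat\beta+\hat\beta')/2$ and
$a_i'=z_i^\top(\hat\beta-\hat\beta')/2$. Let $\hat\phi^2$ be the point of $[1/\kappa,1]$ nearest to
$V(a)-V(a')$. Put $\hat Q(w)=w^\top A^{-1}w/\hat\phi^2$ and $\hat Q(0)=0$. For nonzero $u,w$, we
estimate $u^\top\Omega w$ by
\[
\hat\omega(u,w)=\tfrac14\big\{\hat Q(\alpha u+w/\alpha)-\hat Q(\alpha u-w/\alpha)\big\},\qquad
\alpha=\big(w^\top A^{-1}w/u^\top A^{-1}u\big)^{1/4}.
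\]

\paragraph{Selection of rows.} Using the half that does not contain $i$, set
$\tilde\Theta_{ij}=\hat\omega(X_i,e_j)/(\sqrt n\,\hat Q(e_j))$. With either of the two matrices
$A$, let $\hat\phi_{\max}=\max_j(A^{-1})_{jj}^{-1/2}$ and
$W_i=\sqrt{n/p}\,\|\tilde\Theta_{i,\bullet}\|/\hat\phi_{\max}$. Order these values as
$W_{(1)}\ge\dots\ge W_{(n)}$. For a large enough universal constant $C_1$, put
\begin{equation}\label{eq:sel}
\Upsilon(s)=C_1\Big(\sqrt{\log\frac{en}{s\delta}}+\mathsf a s\Big),\qquad
\mathsf a=\frac{\sqrt p}{nT},\qquad \hat k=\max\{s:W_{(s)}>\Upsilon(s)\},
\end{equation}
with $\max\emptyset=0$. The estimator $\hat\Theta$ keeps the $\hat k$ rows of $\tilde\Theta$ with
the largest $W_i$ and sets the other rows to zero.

\medskip
The results are stated in Section~\ref{sec:res} and discussed in Section~\ref{sec:disc}.
Section~\ref{sec:proofs} contains the proofs.

\section{Theoretical results}\label{sec:res}

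Our first result removes the condition in \eqref{eq:BD}. It is stated for $M\ge1$; for smaller
outliers, apply it with $M=1$. Define
\begin{equation}\label{eq:r}
r=\sqrt{\frac\ell n}+\frac{k/n}{\log(e+k^2/(n\ell))}+\frac{k/n}{\log(n/d)} .
\end{equation}

\begin{theorem}\label{thm:1}
Let (C1) and (C2) hold with $M\ge1$, $1\le k\le c_0n$ and $p+\log(n/\delta)\le c_0n$. Then, with
probability at least $1-\delta$, simultaneously for the three losses,
\[
\calL(\hat\Theta)\le C\Big\{\sqrt{\log\frac n{k\delta}}+M\sqrt p\;r\Big\}.
\]
\end{theorem}

The estimator does not depend on $k$ or $M$, and the constants do not depend on $\Sigma$. Under the
condition in \eqref{eq:BD} we have $(1+M)\sqrt p\,r\le\sqrt\ell+2$. So, up to numerical constants,
Theorem~\ref{thm:1} contains \eqref{eq:BD}, with $n/k$ instead of $np$ in the logarithm.

The proof rests on the following bound for the precision matrix, which does not involve $M$.

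\begin{theorem}\label{thm:2}
Under the conditions of Theorem~\ref{thm:1}, for any fixed nonzero $u,w\in\R^p$, with probability
at least $1-\delta$,
$|\hat\omega(u,w)-u^\top\Omega w|\le Cr\|u\|_\Omega\|w\|_\Omega$.
\end{theorem}

We turn to optimality. For any of the three losses, let $\risk$ be the infimum of the numbers $t$
for which some estimator satisfies $\prob(\calL>t)\le1/4$ throughout $\calM(k,M)$. Set
\[
\rho=\frac1{\sqrt n}+\frac{k/n}{\log(e+k^2/n)},\qquad
\psi=\min\Big\{M\sqrt p,\sqrt{\log\frac nk}\Big\}+M\sqrt p\,\rho .
\]

\begin{theorem}\label{thm:3}
Let $2\le p\le c_0n$, $1\le k\le c_0n$ and $M\ge1$. For each of the three losses:
\begin{enumerate}
\item[(a)] $\displaystyle\risk\ge c\Big\{\psi+M\sqrt p\,\frac{k^2p}{n^3\log\log n}\Big\}$.
\item[(b)] If $k\le n/\log^6n$ or $p\le n/\log^{56}n$, then $\risk\le C\psi$.
\end{enumerate}
In particular, $\risk\asymp\psi$ if $kp\le n^2/\log^{62}n$, whereas $\risk/\psi\to\infty$ if
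$kp\log n/(n^2\log\log n)\to\infty$.
\end{theorem}

For the last assertion, note that its hypothesis forces $k,p\ge n/\log n$, so that
$\psi\asymp M\sqrt p\,k/(n\log n)$.

\section{Discussion}\label{sec:disc}

\paragraph{How far does the bound of Balmand and Dalalyan extend?}
Theorem~\ref{thm:3} answers this over its whole range. A loss of order $\sqrt{\log n}$ is attainable
if and only if
\[
M\sqrt p\,\Big(\frac1{\sqrt n}+\frac{k/n}{\log(e+k^2/n)}\Big)\lesssim\sqrt{\log n}.
\]
Indeed, this condition implies $kp\lesssim(n\log n)^{3/2}$, so part (b) applies. Up to logarithms,
and for $M^2p\le n$, the admissible number of outliers rises from $n/(M^2p)$ to $n/(M\sqrt p)$.
Beyond this threshold the minimax loss is linear in $M$. Discarding large outliers does not help,
because they are part of the target.

\paragraph{Computational cost.}
Once $A$ is available, $\hat\Theta$ requires polynomially many convex programs, which we regard as
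solved exactly. For fixed $\delta$, it attains the rate $\psi$ when $p\le n^{1-c}$ and
$M^2p\ge\log(n/k)$. In general we obtain $A$ by exhaustive search. Polynomial time suffices in each
of the following cases.
\begin{itemize}
\item $kd\le cn$, by Lemma~\ref{lem:A}. Up to constants, this includes the range of \eqref{eq:BD},
and $M$ is arbitrary.
\item $\Sigma$ is known up to a constant factor, for instance through bounds on its spectrum. Any
constant can replace $\kappa=256$, and $C,C_1,c_0$ then depend on it.
\item An upper bound $k$ is known and $n\ge(k/n)^2p^{2+2\gamma}+p^{1+\gamma}$, up to logarithmic
factors, for a fixed $\gamma>0$. \citet{DHPT} then compute in time $n^{O(1/\gamma)}$ a matrix lying
between $0.9\Sigma$ and $1.1\Sigma$ with high probability. The failure probabilities of the two
runs are added to $\delta$.
\end{itemize}
The two further estimators used for Theorem~\ref{thm:3}(b) depend on $k$, and we do not claim that
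they are efficient.

\paragraph{What remains open.}
We have not determined $\risk$ when both conditions of Theorem~\ref{thm:3}(b) fail. For
$k\asymp p\asymp n$ our bounds give $cM\sqrt p/\log\log n\le\risk\le M\sqrt p$, while
$\psi\asymp M\sqrt p/\log n$. Also, the class $\calM(k,M)$ contains all covariance matrices, as
does \eqref{eq:BD}, and our lower bounds use ill-conditioned ones. Faster rates are possible on
well-conditioned subclasses.

\paragraph{Other related work.}
We know of no later improvement of \eqref{eq:BD}. \citet{TD} verified the restricted eigenvalue
condition assumed by \citet{BD} in the sparse case, provided that $\|E\Sigma^{-1/2}\|$ is a small
multiple of $\sqrt n$. Row-sparse estimation in white noise is treated by \citet{KT}, and
regression with outliers in the response alone by \citet{DT}. Under general contamination,
\citet{CGR} and \citet{MZ} estimate $\Sigma$ in operator norm at the rate $\sqrt{p/n}+k/n$. Using
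this bound in place of Theorem~\ref{thm:2} would give the term $M\sqrt p(\sqrt{p/n}+k/n)$, which is
suboptimal in both of its parts.

Condition (C2) is now called mean-shift contamination. In dimension one, $\rho$ is the minimax rate
for the variance \citep{CCNT,KG}; see also \citet{CJ}. Our statistic $V_\tau$ comes from these
works, and our third lower bound is a variant of theirs with bounded shifts. \citet{DIKP} estimate
a multivariate mean with known covariance, and they damp large shifts through the norms of the
observations.

Several other tools are borrowed. Spectral reweighting goes back to \citet{DKKLMS}, and its use
before a Huber-type regression to \citet{PJL}. Two independent pilots are the double cross-fitting
of \citet{NR}. The rule \eqref{eq:sel} follows \citet{ABDJ}. Conditions on small Gram submatrices
appear in \citet{CHLLN}. Our last lower bound combines moment matching along a hidden direction
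\citep{DKS} with a conditional second moment argument, as in \citet{BMVVX}.

\section{Technical results and proofs}\label{sec:proofs}

Section~\ref{sec:up} proves Theorems~\ref{thm:1} and~\ref{thm:2}. Sections~\ref{sec:sharp}
and~\ref{sec:low} prove the two parts of Theorem~\ref{thm:3}. The standard facts (F1)--(F4), and
the lemmas on the blocks and on $A$, are in Section~\ref{sec:prob}.

\subsection{Risk bounds for the precision matrix and the outliers}\label{sec:up}

The proof has four steps.
\begin{description}
\item[Step 1:] The error of $\hat\beta_0$ is the sum of a vector that is small in every fixed
direction and a vector of norm about $\sqrt{k/n}$.
\item[Step 2:] The iterations in \eqref{eq:pilot} shrink the second vector by a factor $\sqrt T$.
\item[Step 3:] The pilots affect $\hat\phi^2$ essentially through the scalar product of their
errors. This gives Theorem~\ref{thm:2}.
\item[Step 4:] The rule \eqref{eq:sel} turns entrywise bounds into Theorem~\ref{thm:1}.
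\end{description}

Let $x_0=10\log(n/\delta)$ and $1\le x\le x_0$. A statement holds \emph{at level $x$} if it fails
with probability at most $Ce^{-x}$. Put $\epsilon=k/n+\sqrt{x/n}$ and $\nu=(n/d)^{1/8}n^{-1/2}$.
Since $J\le C\log(eT)$ and $x\le10d$,
\begin{equation}\label{eq:nu}
Je^T/\sqrt n\le C\nu,\qquad \nu\sqrt d\le c_0^{3/8},\qquad
\nu^2x\le C\nu^2\sqrt{dx}\le C\sqrt{x/n}.
\end{equation}
By Lemmas~\ref{lem:G} and~\ref{lem:A}, at level $x$, \eqref{eq:A} holds and each block has a
proportion at most $C\epsilon$ of outliers. We condition on such a split and such an $A$, and fix
$w$. At the same level, the matrix with rows $g_i^\top\Gamma^{-1/2}$ satisfies \eqref{eq:G} in
every remaining block.

\begin{lemma}\label{lem:key}
Let a block $\mathcal B$ have $k_{\mathcal B}$ outliers and satisfy
$\sum_ig_ig_i^\top\preceq4|\mathcal B|\mathbf I$. Let $a_i,a_i'\in[-1,1]$, with $a_i=a_i'$ for
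inliers. Then the weights \eqref{eq:sdp} satisfy
\[
\Big\|\sum_i\pi_ia_iz_i-\sum_ia_i'g_i\Big\|\le6\sqrt{k_{\mathcal B}|\mathcal B|}.
\]
The same holds for any feasible weights with $\sum_i(1-\pi_i)\le k_{\mathcal B}$.
\end{lemma}

\begin{proof}
The indicator of the inliers is feasible, so the optimal weights have
$\sum_i(1-\pi_i)\le k_{\mathcal B}$. The vector equals
$\sum_O\pi_ia_iz_i-\sum_Oa_i'g_i-\sum_I(1-\pi_i)a_ig_i$. By the Cauchy--Schwarz inequality, each
sum has norm at most $2\sqrt{k_{\mathcal B}|\mathcal B|}$.
\end{proof}

On the block used for $\hat\beta_0$, define
\[
L(\Delta)=\frac1m\sum_i\pi_i\Phi(\phi\varepsilon_i+\theta_i-z_i^\top\Delta),\qquad
L_0(\Delta)=\frac1m\sum_i\Phi(\phi\varepsilon_i-g_i^\top\Delta).
\]
Write $\Delta_s=\hat\beta_s-\beta$, so that $\Delta_0$ minimizes $L$. Let $\xi_0$ be the almost
surely unique minimizer of $L_0$, and let $b_0=\Delta_0-\xi_0$.

\begin{lemma}\label{lem:step1}
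For every fixed $v$, at level $x$, $\nabla^2L_0\succeq c\mathbf I$ on the unit ball, this ball
contains $\Delta_0$ and $\xi_0$, and
\[
\|\xi_0\|\le C\sqrt{(p+x)/n},\qquad |v^\top\xi_0|\le C\|v\|\sqrt{x/n},\qquad
\|b_0\|\le C\sqrt{k/n}.
\]
\end{lemma}

\begin{proof}
We may assume $\sum_i\varepsilon_i^2\le4m$. For $\|\Delta\|\le1$ we then have
$\sum_i(\phi\varepsilon_i-g_i^\top\Delta)^2\le16m$. With $\eta$ as in Lemma~\ref{lem:G}, at most
$2\eta m$ of these residuals exceed $3/\sqrt\eta$ in absolute value. So \eqref{eq:G} gives
$\nabla^2L_0(\Delta)\succeq\Phi''(3/\sqrt\eta)\Gamma/4\succeq c\mathbf I$. By convexity,
\[
\|\nabla L_0(\Delta)-\nabla L_0(0)\|\ge c\min(1,\|\Delta\|)\qquad\text{for all }\Delta.
\]
Given the $\varepsilon_i$, the vector $\nabla L_0(0)$ is centered Gaussian with covariance at most
$\mathbf I/m$. Its norm is therefore at most $C\sqrt{(p+x)/n}$. Since $|\Phi'|\le1$ and
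$\nabla L(\Delta_0)=0$, Lemma~\ref{lem:key} gives $\|\nabla L_0(\Delta_0)\|\le C\sqrt{k/n}$. Hence
$\xi_0$ and $\Delta_0$ lie in the unit ball, and strong convexity gives the two norm bounds.
Finally, the law of $\Gamma^{1/2}\xi_0$ is rotation invariant. By (F4),
$|v^\top\xi_0|\le C\|v\|\|\xi_0\|\min(1,\sqrt{x/p})\le C\|v\|\sqrt{x/n}$.
\end{proof}

\begin{lemma}\label{lem:step2}
We can write $\Delta_J=\xi+b$, where $\xi$ and $b$ depend only on the blocks of this pilot and,
for every fixed $v$, at level $x$,
\[
|v^\top\xi|\le C\nu\sqrt x\,\|v\|,\qquad\|\xi\|\le C\nu\sqrt d,\qquad
\|b\|\le C\sqrt{\epsilon/T},\qquad\|\Delta_J\|\le1 .
\]
\end{lemma}

\begin{proof}
Condition on the steps before $s$. Write $t=t_s$ and $\Delta=\Delta_{s-1}$, and suppose that
$t\|\Delta\|\le1$. Put $\sigma^2=\phi^2+\Delta^\top\Gamma\Delta\le2$. The increment in
\eqref{eq:pilot} is $\mathsf N/(t\mathsf D)$, where $\mathsf N$ and $\mathsf D$ are the two sums
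divided by $m'$. The weights depend only on the $g_i$, so
\[
\Ex[\mathsf N\mid g]=e^{-t^2\phi^2/2}\frac1{m'}\sum_i\pi_iz_i\sin(t\theta_i-tz_i^\top\Delta).
\]
Let $\mathsf N_0=-e^{-t^2\phi^2/2}\frac1{m'}\sum_ig_i\sin(tg_i^\top\Delta)$. Gaussian integration
by parts gives $\Ex\mathsf N_0=-te^{-t^2\sigma^2/2}\Gamma\Delta$. Define
\[
\zeta_s=t^{-1}e^{t^2\sigma^2/2}
\big(\mathsf N-\Ex[\mathsf N\mid g]+\mathsf N_0-\Ex\mathsf N_0\big),
\]
and set $\zeta_s=0$ when $t\|\Delta\|>1$. To the first difference, apply Hoeffding's lemma given
$g$, together with the constraint in \eqref{eq:sdp}. The second difference is an average of
independent centered sub-Gaussian vectors. We obtain, for every $v$,
\begin{equation}\label{eq:mart}
\Ex\big[e^{v^\top\zeta_s}\mid\text{past}\big]\le\exp\big(Ce^{2T}\|v\|^2/(t_s^2m')\big).
\end{equation}

The following bounds hold at level $x$, simultaneously for all $s$ with $t_s\|\Delta_{s-1}\|\le1$.
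The union bound over $s$ is absorbed by \eqref{eq:nu}.
\begin{itemize}
\item By (F3), $\|\zeta_s\|\le C\nu\sqrt d/t$.
\item By Lemma~\ref{lem:key} and $t^2\Delta^\top\Gamma\Delta\le1$, we have
$e^{t^2\sigma^2/2}\|\Ex[\mathsf N\mid g]-\mathsf N_0\|\le C\sqrt\epsilon$.
\item We have $\Ex\mathsf D=e^{-t^2\sigma^2/2}\frac1{m'}\sum_i\cos(t\theta_i-tf_i^\top\Delta)$. By
Hoeffding's inequality,
$|e^{t^2\sigma^2/2}\mathsf D-1|\le C\epsilon+C\nu\sqrt x\le C\sqrt\epsilon$.
\end{itemize}
Since $\|-\Gamma\Delta+\zeta_s\|\le2/t$, it follows that
\[
\Delta_s=(\mathbf I-\Gamma)\Delta_{s-1}+\zeta_s+b_s,\qquad\|b_s\|\le C\sqrt\epsilon/t_s .
\]
In particular,
$t_{s+1}\|\Delta_s\|\le\lambda^{-1}(1-1/\kappa+C\nu\sqrt d+C\sqrt\epsilon)\le1$. As
$t_1\|\Delta_0\|\le1$, the recursion holds for all $s\le J$ by induction.

Take $\xi=(\mathbf I-\Gamma)^J\xi_0+\sum_{s=1}^J(\mathbf I-\Gamma)^{J-s}\zeta_s$. Its two bounds
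follow from Lemma~\ref{lem:step1}, from \eqref{eq:mart} applied successively, and from (F3). The
remainder $b=\Delta_J-\xi$ has norm at most
$C\sqrt\epsilon\sum_{s=0}^J(1-1/\kappa)^{J-s}\lambda^s\le C\sqrt\epsilon\,\lambda^J
\le C\sqrt{\epsilon/T}$.
\end{proof}

In the next lemma, $x\ge1$ and the integer $T\ge1$ are arbitrary. Let $r_T$ be the quantity
\eqref{eq:r} with $\log(n/d)$ replaced by $T$.

\begin{lemma}\label{lem:var}
Let $a_i\sim\mathcal N(\mu_i,\sigma^2)$, $i\in[m]$, be independent, with $\sigma^2\le2$ and at most
$k$ nonzero $\mu_i$. If $e^T\sqrt{(x+T)/n}\le c$, then with probability at least $1-Ce^{-x}$,
\begin{gather}
-Ce^\tau\sqrt{x/n}\le V_\tau(a)-\sigma^2\le Ce^\tau\sqrt{x/n}+Ck/(n\tau)
\qquad\text{for all }\tau\in[T],\label{eq:var1}\\
|V(a)-\sigma^2|\le C\min\big\{r_T(1+x/\ell),\ e^{2T}\sqrt{(x+\ell)/n}+k/(nT)\big\}.\label{eq:var2}
\end{gather}
\end{lemma}

\begin{proof}
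The average in \eqref{eq:V} has expectation $e^{-\tau\sigma^2/2}h_\tau$, where
$1-2k/m\le h_\tau\le1$. By Hoeffding's inequality, it deviates from this value by at most
$C\sqrt{(x+\tau)/n}$, for all $\tau$ at once. Taking logarithms gives \eqref{eq:var1}. The second
bound in \eqref{eq:var2} follows, with $\tau=T$ for the upper deviation. Next,
$Ce^\tau\sqrt x\le e^{2\tau}\sqrt\ell+C^2x/\sqrt\ell$, so
\[
|V(a)-\sigma^2|\le\frac{Cx}{\sqrt{n\ell}}+
\min_{\tau\in[T]}\Big\{2e^{2\tau}\sqrt{\frac\ell n}+\frac{Ck}{n\tau}\Big\}.
\]
Let $K=k^2/(n\ell)$ and $\tau=\min(T,\lceil\frac18\log(e+K)\rceil)$. Then
$e^{2\tau}\le C(1+\sqrt K/\log(e+K))$, and the minimum is at most $Cr_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\Delta=\xi+b$ and $\Delta'=\xi'+b'$ be the errors of the two pilots. They are independent.
Apply Lemma~\ref{lem:step2} to each, conditionally on the other. With \eqref{eq:nu}, we get at
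level $x$
\begin{align}
|\Delta^\top\Gamma\Delta'|&\le|\xi^\top\Gamma\Delta'|+|b^\top\Gamma\xi'|+|b^\top\Gamma b'|
\label{eq:cross}\\
&\le C\nu\sqrt x\big(\nu\sqrt d+\sqrt{\epsilon/T}\big)+C\epsilon/T
\le C\big(\sqrt{x/n}+k/(nT)\big).\notag
\end{align}
Given the pilots, Lemma~\ref{lem:var} applies to $a$ and to $a'$. Their variances are at most $2$
and differ by $\phi^2+\Delta^\top\Gamma\Delta'$. Therefore $|\hat\phi^2-\phi^2|\le C\mathsf e(x)$,
where
\[
\mathsf e(x)=\min\big\{r(1+x/\ell),\ \sqrt{(x+\ell)/d}+k/(nT)\big\}\le C .
\]
By \eqref{eq:id}, $|\hat Q(w)-\|w\|_\Omega^2|\le C\mathsf e(x)\|w\|_\Omega^2$. By \eqref{eq:A},
$\|\alpha u\pm w/\alpha\|_\Omega^2\le C\|u\|_\Omega\|w\|_\Omega$. Hence, at level $x$,
\begin{equation}\label{eq:bil}
|\hat\omega(u,w)-u^\top\Omega w|\le C\mathsf e(x)\|u\|_\Omega\|w\|_\Omega .
\end{equation}
It remains to take $x=\ell+C$.
\end{proof}

For Step 4, write $N_{ij}=\sqrt n(\tilde\Theta_{ij}-\Theta^*_{ij})/\phi_j$.

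\begin{lemma}\label{lem:sel}
Let $\tilde\Theta$ be any estimator, and apply \eqref{eq:sel} with any slope $\mathsf a\ge0$.
Suppose that for each $i,j$ and each $x\in[1,x_0]$, at level $x$,
\[
|N_{ij}|\le C(\sqrt{x+\ell}+\mathsf ak)\quad\text{if }i\in I,\qquad
|N_{ij}|\le C\Psi(1+x/\ell)\quad\text{if }i\in O .
\]
If $C_1$ is large enough, then
$\calL(\hat\Theta)\le C(\sqrt{\log(n/(k\delta))}+\mathsf ak+\Psi)$ with probability at least
$1-\delta$. If the hypothesis holds only for $N_{ij}\one_{\mathcal E}$, for some event
$\mathcal E$, the probability is at least $\prob(\mathcal E)-\delta$.
\end{lemma}

\begin{proof}
Let $U_{ij}$ be the smallest $x\ge1$ for which the assumed inequality holds, truncated at $x_0$.
With probability at least $1-Cnpe^{-x_0}\ge1-\delta/2$, no truncation occurs and
$\phi_{\max}\le\hat\phi_{\max}\le\sqrt\kappa\,\phi_{\max}$. We have $\Ex e^{U_{ij}/2}\le C$, and
the $L^s$ norm of $U_{ij}$ is at most $Cs$ for $s\ge1$. Put $n_i^2=p^{-1}\sum_jN_{ij}^2$.

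By Minkowski's inequality, $((kp)^{-1}\sum_{i\in O}\sum_jU_{ij}^2)^{1/2}$ has $L^{3\ell}$ norm at
most $C\ell$. Markov's inequality then gives $\sum_On_i^2\le Ck\Psi^2$ with probability at least
$1-\delta/4$.

Let $U_i=p^{-1}\sum_jU_{ij}$. By the inequalities of Jensen and Markov,
$\sum_Ie^{U_i/2}\le Cn/\delta$ with probability at least $1-\delta/4$. On this event, for every
$s$, the $s$-th largest $n_i$ among the inliers is at most
$C(\sqrt{\log(en/(s\delta))}+\mathsf ak)$.

For inliers, $W_i\le n_i$. If $s\ge2k$, then $W_{(s)}$ is at most the $(s-k)$-th largest inlier
value, so $W_{(s)}\le\Upsilon(s)$. Thus $\hat k<2k$. Also, $W_{(s)}\le\Upsilon(s)$ for every
$s>\hat k$. Treating the retained rows and the discarded outliers separately, we get
\[
\frac{n\|\hat\Theta-\Theta^*\|_{2,2}^2}{p\,\phi_{\max}^2}
\le\sum_{i\in I\text{ retained}}n_i^2+2\sum_{i\in O}n_i^2+2\kappa\sum_{s\le3k}\Upsilon(s)^2
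\le Ck\Big(\log\frac n{k\delta}+\mathsf a^2k^2+\Psi^2\Big).
\]
The error has at most $3k$ nonzero rows, so the Cauchy--Schwarz inequality gives the other two
losses. For the last claim, define $U_{ij}$ from $N_{ij}\one_{\mathcal E}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Given the split, $X_i$ is independent of the other half, so \eqref{eq:bil} applies with $u=X_i$.
Also $\hat Q(e_j)\ge\omega_{jj}/\kappa$. By \eqref{eq:model} and (F2), at level $x$,
\begin{equation}\label{eq:N}
|N_{ij}|\le|\varepsilon_{ij}|+C\mathsf e(x)\|X_i\|_\Omega
\le C\sqrt x+C\mathsf e(x)\sqrt p\,(1+M\one_{i\in O}).
\end{equation}
Use the second expression in $\mathsf e(x)$ for inliers and the first for outliers. Then
Lemma~\ref{lem:sel} applies with $\Psi=\sqrt\ell+M\sqrt p\,r$, and $\mathsf ak\le C\Psi$.
\end{proof}

\subsection{Sharp upper bounds}\label{sec:sharp}

We prove Theorem~\ref{thm:3}(b). From now on, $\delta=1/8$, $\epsilon=k/n$ and $\Lambda=\log n$.
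In view of the zero estimator, it suffices to obtain
\begin{equation}\label{eq:goal}
\calL\le C\big(\sqrt{\log(n/k)}+M\sqrt p\,\rho\big).
\end{equation}
If $p\le\sqrt n$ or $k\le\sqrt n$, then $r\le C\rho$ and Theorem~\ref{thm:1} suffices. So assume
$k,p\ge\sqrt n$, and note that $\epsilon/\Lambda\le C\rho$.

Write $\bar X_i=A^{-1/2}X_i$ and $\bar E_i=A^{-1/2}E_i$. In a set of at least $m$ rows independent
of $A$, let $Q_i$ be $\|\bar X_i\|^2$ minus the median of these squared norms. The inliers form a
majority of the set. So (F2) and a union bound give, at level $x_0$,
\begin{equation}\label{eq:norm}
\big|Q_i-\|\bar E_i\|^2\big|\le C_2\sqrt\Lambda\,(\sqrt p+\|\bar E_i\|)\qquad\text{for all }i.
\end{equation}

\subsubsection*{The case $k\le n/\Lambda^6$}

We make three changes to the estimator.

\emph{The pilots.} Use $\hat\beta_0$ itself as the pilot. Take as weights the indicator of a
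largest subset $S$ of the block that is feasible in \eqref{eq:sdp} and satisfies, for some
$\vartheta\in\R$,
\begin{equation}\label{eq:gram}
\|Z_{S'}Z_{S'}^\top-\vartheta\mathbf I\|\le n/\Lambda^2\qquad
\text{for all }S'\subset S\text{ with }|S'|\le k .
\end{equation}
Here $Z_{S'}$, $G_{S'}$ and $F_{S'}$ have rows $z_i^\top$, $g_i^\top$ and $f_i^\top$, $i\in S'$.
By (F2) and a union bound, at level $x_0$, every subset $S'$ of the block with $|S'|\le k$ has
\[
\|G_{S'}G_{S'}^\top-\tr(\Gamma)\mathbf I\|\le C(\sqrt{pk\Lambda}+k\Lambda)\le n/\Lambda^2 .
\]
So the set of inliers qualifies, and Lemmas~\ref{lem:key} and~\ref{lem:step1} remain valid. Since
$S$ contains an inlier, $|\vartheta-\tr\Gamma|\le2n/\Lambda^2$.

Now take $S'=S\cap O$. Let $P$ project onto the span of all the $f_i$, a fixed space of dimension
at most $k$. Applying (F1) to all outliers of the block gives $\|G_{S'}P\|\le C\sqrt k$. Expanding
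$Z_{S'}Z_{S'}^\top$, we find $\|F_{S'}\|^2\le4n/\Lambda^2+C\sqrt k\,\|F_{S'}\|$. Hence
$\|F_{S'}\|\le C\sqrt n/\Lambda$.

Fix a unit vector $v$, and put $H=\nabla^2L_0(\xi_0)$ and $v'=H^{-1}v$. The vector
$\Gamma^{1/2}H^{-1}g_i$ has a rotation invariant law, and at level $x_0$ all these vectors have
norm at most $C\sqrt p$. By (F4), $\max_i|g_i^\top v'|\le C\sqrt\Lambda$. Since $\Phi'''$ is
bounded and $\nabla L_0(\xi_0)=0$,
\[
|v'^\top\nabla L_0(\Delta_0)-v^\top b_0|\le\frac Cm\sum_i|g_i^\top v'|\,(g_i^\top b_0)^2
\le C\epsilon\sqrt\Lambda .
\]
The sums defining $\nabla L_0$ and $\nabla L$ differ in at most $2k$ terms, and
$\nabla L(\Delta_0)=0$. Thus
\[
|v'^\top\nabla L_0(\Delta_0)|\le\frac Cm\Big(k\sqrt\Lambda+\sum_{i\in S'}|f_i^\top v'|\Big)
\le C\epsilon\sqrt\Lambda+C\sqrt\epsilon/\Lambda .
\]
As $\epsilon\le\Lambda^{-6}$, we conclude that, at level $x_0$,
\begin{equation}\label{eq:weak}
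|v^\top b_0|\le C\sqrt\epsilon/\Lambda .
\end{equation}
In \eqref{eq:cross}, bound the first two terms by Lemma~\ref{lem:step1} and the third by
\eqref{eq:weak}. This gives $|\Delta^\top\Gamma\Delta'|\le C(\sqrt{x/n}+\epsilon/\Lambda)$.

\emph{The frequencies.} Take $T=\lfloor\Lambda/16\rfloor$ in \eqref{eq:V}. By Lemma~\ref{lem:var},
\eqref{eq:bil} and \eqref{eq:N} now hold with $\mathsf e(x)=\rho x$.

\emph{Rows of ordinary length.} In each half, compute $Q_i$ with the matrix $A$ of the other half.
Call row $i$ ordinary if $Q_i\le C_2\sqrt{p\Lambda}$. By \eqref{eq:norm}, all inliers are ordinary,
and ordinary rows have $\|f_i\|\le\|\bar E_i\|\le C(p\Lambda)^{1/4}$. For these rows, replace
$\tilde\Theta_{ij}$ by $(y_i-z_i^\top\hat\beta_0)/\sqrt{n(A^{-1})_{jj}}$, with the coordinates and
the pilot that the other half produces for $w=e_j$. By \eqref{eq:id}, Lemma~\ref{lem:step1} and
\eqref{eq:weak}, at level $x$,
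\[
|N_{ij}|\le|\varepsilon_{ij}|+C|g_i^\top\Delta_0|+C|f_i^\top\Delta_0|
\le C\sqrt x+C\|f_i\|\big(\sqrt{x/n}+\sqrt\epsilon/\Lambda\big).
\]
For inliers this is $C\sqrt x$. For ordinary outliers it is at most $C(\sqrt x+\sqrt p\,\rho)$,
because $(p\Lambda)^{1/4}\sqrt\epsilon/\Lambda\le1+\sqrt p\,\epsilon/\Lambda$.
Lemma~\ref{lem:sel}, with $\mathsf a=0$ and $\Psi=1+M\sqrt p\,\rho$, yields \eqref{eq:goal}.

\subsubsection*{The case $k>n/\Lambda^6$ and $p\le n/\Lambda^{56}$}

Here $\rho\ge c\Lambda^{-7}$. We show that, with probability tending to one, a half of the sample
can estimate $\bar\Sigma=A^{-1/2}\Sigma A^{-1/2}$ within $C\rho$ in operator norm. Inverting the
estimate gives \eqref{eq:bil} and \eqref{eq:N} with $\mathsf e(x)=\rho$. Then Lemma~\ref{lem:sel},
with $\mathsf a=\sqrt p\,\rho/k$ and $\Psi=1+M\sqrt p\,\rho$, yields \eqref{eq:goal}. All bounds
below hold with probability tending to one, uniformly in the parameters.

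Draw $\vartheta$ uniformly from $[n^{2/3},2n^{2/3}]$. In a block of size $m$, let
$S=\{i:Q_i\le\vartheta\}$ and $S_0=\{i:\|\bar E_i\|^2\le\vartheta\}$. By \eqref{eq:norm}, a row
belongs to $S\triangle S_0$ only if $|\|\bar E_i\|^2-\vartheta|\le C\sqrt{n\Lambda}$. Markov's
inequality gives $|S\triangle S_0|\le n^{0.9}$. Denote averages over $S_0$ by
$\langle\cdot\rangle$, and put
\[
\hat\varphi(v)=\frac1{|S|}\sum_{i\in S}\cos(v^\top\bar X_i),\qquad
h(v)=\langle\cos(v^\top\bar E_i)\rangle,\qquad\varphi(v)=e^{-v^\top\bar\Sigma v/2}h(v).
\]
Given $\vartheta$, the set $S_0$ is fixed. Symmetrization, contraction and the bounded differences
inequality show that the average of $\cos(v^\top\bar X_i)$ over $S_0$ is within
$C\sqrt{(p+n^{2/3})/n}$ of $\varphi(v)$, uniformly in $\|v\|\le2$. Hence
$\sup_{\|v\|\le2}|\hat\varphi(v)-\varphi(v)|\le\alpha:=C\Lambda^{-28}$.

Let $v$ be a unit vector, $a=1-h(v)$ and $b=\langle(1-\cos(v^\top\bar E_i))^2\rangle$. At most a
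fraction $C\epsilon$ of the $\bar E_i$, $i\in S_0$, are nonzero. So $h\ge1/2$ everywhere, and
$a^2\le C\epsilon b$. Also $b\le2a$ and $h(2v)=1-4a+2b$. It follows that
$a^2\le2b-6a^2\le h(2v)-h(v)^4\le4a$. With $K=\langle\bar E_i\bar E_i^\top\rangle$, this gives
\begin{equation}\label{eq:ng}
e^{-2}a^2\le\varphi(2v)-\varphi(v)^4\le2v^\top Kv .
\end{equation}
Let $\mathcal V$ be a subspace of largest dimension on whose unit sphere
$\hat\varphi(2v)-\hat\varphi(v)^4\le7\alpha$. The span of the eigenvectors of $K$ with eigenvalue
at most $\alpha$ has this property. Since $\tr K\le2n^{2/3}$, we get
$\dim\mathcal V^\perp\le n^{0.7}$.

For unit $v\in\mathcal V$, \eqref{eq:ng} gives $a\le C\sqrt\alpha$. Thus
$|h(u+v)-h(u-v)|\le2\sqrt{2a}\le C\alpha^{1/4}$ for every unit $u\in\R^p$, and
\begin{equation}\label{eq:c1}
\Big|\frac12\log\frac{\hat\varphi(u-v)}{\hat\varphi(u+v)}-u^\top\bar\Sigma v\Big|
\le C\alpha^{1/4}\le C\rho .
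\end{equation}
On a new block, apply \eqref{eq:var1} with $\tau=T=\lfloor\Lambda/16\rfloor$ and $x=3n^{0.7}$. For
all $v$ in a $1/4$-net of the unit sphere of $\mathcal V^\perp$, of size at most $9^{n^{0.7}}$,
\begin{equation}\label{eq:c2}
\big|V_T\big((v^\top\bar X_i)_i\big)-v^\top\bar\Sigma v\big|\le C\rho .
\end{equation}
Choose any symmetric matrix that satisfies \eqref{eq:c1} and \eqref{eq:c2} in place of
$\bar\Sigma$. It is within $C\rho$ of $\bar\Sigma$ in operator norm. This proves
Theorem~\ref{thm:3}(b).\qed

\subsection{Lower bounds}\label{sec:low}

We prove Theorem~\ref{thm:3}(a) one term at a time. Put $R=M\sqrt p$ and
$\theta_i=E_i^\top\Omega e_1/\omega_{11}$. Let $\calM_0$ be the part of $\calM(k,M)$ on which the
spectrum of $\Sigma$ lies in $[1/4,4]$.

\begin{lemma}\label{lem:red}
Suppose that for every estimator $\hat\theta$ there is a parameter in $\calM_0$ under which, with
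probability greater than $1/4$, at least $k/8$ indices satisfy $|\hat\theta_i-\theta_i|\ge t$. Then
$\risk\ge ct$.
\end{lemma}

\begin{proof}
For $\varsigma>0$, define $L$ by $Le_1=e_1$ and $Le_j=e_1+\varsigma e_j$ for $j\ge2$. The vectors
$L^{-1}X_i$ follow a model in $\calM(k,M)$ with precision matrix $L^\top\Omega L$. In that model,
\[
\sqrt n\,\Theta^*_{ij}=\frac{E_i^\top\Omega Le_j}{\|Le_j\|_\Omega^2},\qquad
\phi_j=\frac1{\|Le_j\|_\Omega}.
\]
For small $\varsigma$, uniformly on $\calM_0$, we have
$|\sqrt n\,\Theta^*_{ij}-\theta_i|\le t/2$ and $\phi_{\max}\le3$. Given $\hat\Theta$, put
$\hat\theta_i=\sqrt n\,p^{-1}\sum_j\hat\Theta_{ij}$. If $|\hat\theta_i-\theta_i|\ge t$, then row
$i$ of $\hat\Theta-\Theta^*$ has $\ell_q$ norm at least $p^{1/q}t/(2\sqrt n)$. Sum over these rows.
\end{proof}

\paragraph{The term $\min\{R,\sqrt{\log(n/k)}\}$.}
There is a set of at least $e^{ck\log(n/k)}$ vectors $b\in\{0,1\}^n$, each with $k$ ones, at mutual
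Hamming distance at least $k/2$ \citep[Lemma 4.10]{Massart}. Take $\Sigma=\mathbf I$ and
$E_i=ab_ie_1$, with $a=\min\{R,c\sqrt{\log(n/k)}\}$. The Kullback--Leibler divergences are at most
$ka^2$. By Fano's inequality, every decoder of $b$ fails with probability at least $1/2$ for some
$b$. But $b$ can be decoded from any $\hat\theta$ with fewer than $k/8$ errors of size at least
$a/2$. Lemma~\ref{lem:red} applies with $t=a/2$.

\medskip
For the other terms, half of the outliers serve to magnify an error in the covariance. Consider $n$
rows $(y,z)\in\R\times\R^{p-2}$, each the sum of a centered Gaussian vector and a shift. Let
$\omega$ be the inverse conditional variance of $y$ given $z$ in the Gaussian part.

\begin{lemma}\label{lem:two}
Let two priors on the covariance and the shifts, indexed by $a\in\{0,1\}$, give laws of the sample
at total variation distance at most $1/4$. Suppose that under prior $a$ the spectrum lies in
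$[1/4,4]$ and $\omega=\omega_a$. Suppose also that, with probability at least $15/16$, at most
$k/8$ shifts are nonzero and all have norm at most $R/4$. Then $\risk\ge cR|\omega_0-\omega_1|$.
\end{lemma}

\begin{proof}
Form the rows $((y+y')/\sqrt2,(y-y')/\sqrt2,z)$, with independent $y'\sim\mathcal N(0,1)$. Add
$(R/4)e_2$ to the first $\lceil k/2\rceil$ rows. On the stated event, the parameter is in
$\calM_0$. We have $\omega_{11}=(\omega+1)/2$ and $\omega_{12}=(\omega-1)/2$. So all but at most
$k/8$ of these first rows have $\theta_i=\frac R4\frac{\omega_a-1}{\omega_a+1}$. Let $2t$ be the
gap between the two values, so that $t\ge cR|\omega_0-\omega_1|$. If $\hat\theta$ makes fewer than
$k/8$ errors of size at least $t$, its median over these rows identifies $a$. Every test errs with
probability at least $3/8$ under one of the priors. Since $3/8-1/16>1/4$, Lemma~\ref{lem:red}
applies.
\end{proof}

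In the next two constructions, $z$ is standard Gaussian and independent of $y$. Below, $c_1$ is a
small constant, and $\hat\mu(t)=\int e^{itx}\mu(dx)$.

\paragraph{The term $R/\sqrt n$.}
Use no shifts, and let $y$ have variance $1$ or $1-c_1/\sqrt n$. The Kullback--Leibler divergence
between the samples is at most $Cc_1^2$.

\paragraph{The term $R\epsilon/\log(e+k^2/n)$.}
Since $\epsilon/\log(e+k^2/n)\le C/\Lambda$, the first lower bound covers the case $R\le\Lambda$.
Assume $R>\Lambda$. Put $D=\lceil\log(e+k^2/n)\rceil$, $h=1/(2\sqrt D)$ and $\gamma=c_1\epsilon/D$.
Expand
\[
\exp(2\gamma h^{-2}\arcsin^2s)-1=\sum_{l\ge1}a_ls^{2l}.
\]
Then $a_l\ge0$ and $\sum_la_l=e^{2\pi^2\gamma D}-1\le Cc_1\epsilon$. The measure
$\mu_1=\frac12\delta_0-\frac14(\delta_h+\delta_{-h})$ has Fourier transform $\sin^2(ht/2)$. So
$\mu=\sum_{l\le D}a_l\mu_1^{*l}$ has total mass zero, variation at most $Cc_1\epsilon$ and support
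in $[-\sqrt D/2,\sqrt D/2]$. Moreover, $\hat\mu(t)=e^{\gamma t^2/2}-1+O(t^{2D+2})$ at zero.

Let $\varphi_s$ be the $\mathcal N(0,s)$ density and $\mathsf z=1+\mu_+(\R)=1+\mu_-(\R)$. Under
prior $0$, the Gaussian part of $y$ has variance $1-\gamma$, and the shifts are independent with
law $(\delta_0+\mu_-*\varphi_\gamma)/\mathsf z$. Under prior $1$, the variance is $1$ and the law
is $(\delta_0+\mu_+)/\mathsf z$. The conditions on the shifts follow from Markov's inequality and
from $R>\Lambda$.

The two densities of $y$ differ by $f/\mathsf z$, where
$f=\varphi_{1-\gamma}-\varphi_1-\mu*\varphi_1$, and the second density is at least
$\varphi_1/\mathsf z$. We have $\hat f(t)=e^{-t^2/2}\sum_{l>D}H_lt^{2l}$, with
$|H_l|\le(\gamma/2)^l/l!+Cc_1\epsilon(D/4)^l/(2l)!$. By the orthogonality of Hermite polynomials,
the $\chi^2$ divergence for one row is at most
\[
\int\frac{f^2}{\varphi_1}=\sum_{l>D}(2l)!\,H_l^2
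\le C\sum_{l>D}\big(\gamma^{2l}+c_1^2\epsilon^2(e/8)^{2l}\big)
\le Cc_1^2\epsilon^2e^{-2D}\le\frac{Cc_1^2}n .
\]
Lemma~\ref{lem:two} applies, and $|\omega_0-\omega_1|\ge\gamma$.

\paragraph{The term $Rk^2p/(n^3\log\Lambda)$.}
We may assume $kp\ge n^2/\Lambda$, since otherwise the previous bound suffices. Then
$k,p\ge n/\Lambda$. We correlate $y$ with a random direction of $z$ and change the variance in that
direction. One group of outliers hides the direction. A second group hides the change of variance.

\emph{Construction.} Let $\hat\chi$ be an even, compactly supported cut-off function in the Gevrey
class of order two, with values in $[0,1]$ and equal to $1$ on $[-1,1]$. Its inverse transform
satisfies $|\chi'(x)|+|\chi''(x)|\le Ce^{-c\sqrt{|x|}}$. Put
\[
\epsilon_1=c_1\epsilon,\qquad B=(p/k)^{1/4},\qquad t_0=\sqrt{60\log\Lambda},\qquad
\alpha=\epsilon_1B/t_0,\qquad\gamma=\epsilon_1B^2,\qquad p'=p-2 .
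\]
Note that $\alpha,\gamma\le c_1$ and $B\le\Lambda^{1/4}$. Draw $v$ uniformly from the unit sphere
of $\R^{p'}$, once for the whole sample. For each row, draw independently:
\begin{itemize}
\item standard Gaussian variables $y^\circ,\zeta\in\R$ and $g\in\R^{p'}$;
\item the sum $(s,s')$ of the pairs $(x,B\operatorname{sign}\chi'(t_0x))$ over the points $x$ of a
Poisson process with intensity $\epsilon_1t_0|\chi'(t_0x)|$;
\item the sum $s_a''$ of the points of a Poisson process whose intensity is the positive part (if
$a=0$) or the negative part (if $a=1$) of $\frac{\epsilon_1}{2B}\chi''(x/B)$.
\end{itemize}
Under prior $a$, set
\[
y=y^\circ+s,\qquad u^\circ=\alpha y^\circ+s',\qquad\eta_a=s_a''+\sqrt{a\gamma}\,\zeta,\qquad
u=u^\circ+\eta_a,\qquad z=g+uv .
\]
The shift is $(s,(s'+s_a'')v)$. It is nonzero with probability at most $C\epsilon_1$. The Gaussian
part has spectrum in $[1/4,4]$ and $\omega_a=1+\alpha^2/(1+a\gamma)$. Therefore
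\[
|\omega_0-\omega_1|\ge\alpha^2\gamma/2\ge ck^2p/(n^3\log\Lambda).
\]
Let $D=\lceil10\Lambda\rceil$ and $B_1=\Lambda^4$. The Poisson counts have $L^D$ norm at most $CD$,
and the jumps have $L^D$ norm at most $C(1+B)D^2$. So $s,s',s_a'',u^\circ$ and $\eta_a$ have $L^D$
norm at most $B_1/e$, and each exceeds $B_1$ in absolute value with probability at most $e^{-D}$.
Since $R\ge\sqrt{n/\Lambda}$, the conditions of Lemma~\ref{lem:two} on the shifts hold. It remains
to bound the total variation distance.

\emph{Three properties of $u$.} First, $\eta_0$ and $\eta_1$ are symmetric and have the same
moments. Indeed, their log-characteristic functions differ by
$\frac12\gamma t^2(1-\hat\chi(Bt))$, which vanishes near zero. Second,
\begin{equation}\label{eq:u4}
\Ex u^4\le C(\alpha^4+\epsilon_1B^4+\gamma^2)\le Cc_1p/n .
\end{equation}
Third, $\mu(y)=\Ex[u\mid y]$ is small. The Mecke formula gives
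\[
\Ex[ue^{ity}]=i\alpha t\,\big(1-\hat\chi(t/t_0)\big)e^{-t^2/2}\,\Ex e^{its}.
\]
By Fourier inversion, the product of $|\mu|$ and the density of $y$ is at most $Ce^{-t_0^2/2}$.
Hence $\Ex|\mu(y)|\le CKe^{-t_0^2/2}+\Ex|uy|/K$ for every $K>0$. Take $K=e^{t_0^2/4}$. H\"older's
inequality gives
\begin{equation}\label{eq:mu}
\Ex\mu(y)^2\le(\Ex|\mu(y)|)^{2/3}(\Ex u^4)^{1/3}\le Ce^{-t_0^2/6}=C\Lambda^{-10}.
\end{equation}

\emph{The direction stays hidden.} Replace $\eta_0$ by $\eta_1$ in one row at a time. We show that
each replacement changes the law of the sample by at most $Cn^{-2}$ in total variation.

Fix the row being changed. Write $\mathbf y$, $\mathbf u$ and $Z=G+\mathbf uv^\top$ for the other
rows. Outside an event of probability $Cn^{-2}$,
\begin{equation}\label{eq:good}
\sum_i\mu(y_i)^2\le\frac{p'}{8B_1^2},\qquad\sum_i\Ex[u_i^4\mid y_i]\le\frac{p'}8,\qquad
\sum_iu_i^4\le\frac{p'}8 .
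\end{equation}
To see this, bound the means by \eqref{eq:u4} and \eqref{eq:mu}. The summands are independent, and
their moments of order $20$ are at most $\Lambda^C$. By the Marcinkiewicz--Zygmund inequality, each
sum is within $n^{2/3}$ of its mean with probability at least $1-n^{-2}$.

Condition on a value of $\mathbf y$ that satisfies the first two inequalities. Let $\mathcal G$ be
the third. Let $\Ex_0$ denote expectation over a standard Gaussian matrix $Z$. Restricted to
$\mathcal G$, the law of $Z$ has the following density with respect to this Gaussian law:
\[
\mathsf L(Z)=\Ex_{\mathbf u,v}\big[\one_{\mathcal G}\,
e^{\mathbf u^\top Zv-\|\mathbf u\|^2/2}\big].
\]
Let $\Pi_Z$ be the law of $v$ given $Z$ and $\mathcal G$. Let $(\mathbf u',v')$ be an independent
copy of $(\mathbf u,v)$ given $\mathbf y$, with corresponding event $\mathcal G'$, and put
$\varrho=v^\top v'$. Apply the inequality $e^{x-x^2/2}\le1+x+x^2/2$, valid for all real $x$, to the
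independent variables $\varrho u_iu_i'$. With \eqref{eq:good}, this gives
\[
\Ex_{\mathbf u,\mathbf u'}\big[\one_{\mathcal G\cap\mathcal G'}\,
e^{\varrho\,\mathbf u^\top\mathbf u'}\big]
\le\exp\Big(\frac{p'|\varrho|}{8B_1^2}+\frac{p'\varrho^2}8\Big)\le e^{p'\varrho^2/4}
\qquad\text{if }|\varrho|>B_1^{-2}.
\]
Therefore, by (F4),
\begin{equation}\label{eq:overlap}
\Ex_0\big[\mathsf L^2\,\Pi_Z^{\otimes2}(|\varrho|>B_1^{-2})\big]
=\Ex\big[\one_{\mathcal G\cap\mathcal G'}\one_{|\varrho|>B_1^{-2}}\,
e^{\varrho\,\mathbf u^\top\mathbf u'}\big]\le Ce^{-p'/(4B_1^4)} .
\end{equation}

\emph{The effect of one row.} Condition also on $(y,u^\circ)$ in the row being changed. At a cost
$Ce^{-D}$, restrict to $|u^\circ|\le B_1$ and $|\eta_a|\le B_1$. Let $\sigma$ be the difference of
the two restricted laws of $u^\circ+\eta_a$, and let $m_l$ be its moments. The unrestricted moments
agree, so for $l\le D$,
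\[
|m_l|\le\sum_a\Ex\big[(2|\eta_a|)^l\one_{|\eta_a|>B_1}\big]\le2(2B_1)^le^{-D}.
\]
For $l>D$ we have $|m_l|\le2(2B_1)^l$. In both cases, $|m_l|\le2e^{-D}(2eB_1)^l$.

Given $Z$ and $\mathcal G$, the difference of the two restricted laws of $z$ has density
$f_Z(z)=\iint e^{uv^\top z-u^2/2}\sigma(du)\Pi_Z(dv)$ with respect to the standard Gaussian
measure. With norms taken under that measure, $\|f_Z\|_1\le2$ and
\[
\|f_Z\|_2^2=\int\sum_{l\ge0}\frac{m_l^2\varrho^l}{l!}\,d\Pi_Z^{\otimes2}
\le4e^{-2D}\int e^{30B_1^2|\varrho|}\,d\Pi_Z^{\otimes2}.
\]
Split according to whether $\mathsf L<n^{-2}$, and use $\mathsf L\le n^2\mathsf L^2$ on the
complement. The Cauchy--Schwarz inequality and \eqref{eq:overlap} give
\[
\Ex_0\big[\mathsf L\,\|f_Z\|_1\big]\le2n^{-2}+
2e^{-D}\Big(e^{30}+Cn^2e^{30B_1^2-p'/(4B_1^4)}\Big)^{1/2}\le Cn^{-2},
\]
because $p'/B_1^4\ge n/(2\Lambda^{17})$. Summing over the $n$ replacements bounds the total
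variation distance by $C/n$. Lemma~\ref{lem:two} completes the proof of Theorem~\ref{thm:3}(a).\qed

\subsection{Probabilistic bounds}\label{sec:prob}

We use the following standard facts; see \citet{Vershynin} and \citet[Lemma 1]{LM}. Each assertion
in (F1)--(F3) holds with probability at least $1-2e^{-x}$.
\begin{description}
\item[(F1)] An $m\times p$ standard Gaussian matrix $G$ satisfies
$\sqrt m-\sqrt p-\sqrt{2x}\le\|Gv\|\le\sqrt m+\sqrt p+\sqrt{2x}$ for all unit $v$.
\item[(F2)] If $g\sim\mathcal N_p(0,\Gamma)$ with $\Gamma\preceq\mathbf I$, then
$|\|g\|^2-\tr\Gamma|\le2\sqrt{px}+2x$. By a net argument, a matrix $G$ with $k$ independent such
rows satisfies $\|GG^\top-\tr(\Gamma)\mathbf I\|\le C(\sqrt{p(k+x)}+k+x)$.
\item[(F3)] If $\Ex e^{v^\top\zeta}\le e^{s^2\|v\|^2}$ for all $v\in\R^p$, then
$\|\zeta\|\le Cs\sqrt{p+x}$, and $|v^\top\zeta|\le2s\sqrt x\,\|v\|$ for a fixed $v$.
\item[(F4)] If $\zeta\in\R^p$ has a rotation invariant law, then
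$\prob(|v^\top\zeta|>s\|v\|\|\zeta\|)\le2e^{-ps^2/2}$.
\end{description}

\begin{lemma}\label{lem:G}
There is a universal $\eta>0$ with the following property. If $G$ is an $N\times p$ standard
Gaussian matrix with $p\le cN$, then with probability at least $1-Ce^{-cN}$,
\begin{equation}\label{eq:G}
\tfrac14N\,\mathbf I\preceq G_S^\top G_S\preceq4N\,\mathbf I\qquad
\text{for all }S\subset[N]\text{ with }|S|\ge(1-2\eta)N .
\end{equation}
Moreover, at level $x$, every block has a proportion at most $C(k/n+\sqrt{x/n})$ of outliers.
\end{lemma}

\begin{proof}
By (F1), each $S$ fails with probability at most $2e^{-cN}$. There are at most
$\exp(2\eta N\log(e/(2\eta)))$ such sets, so a small $\eta$ suffices. The number $k_{\mathcal B}$
of outliers in a block is hypergeometric. Hence
$\Ex e^{k_{\mathcal B}}\le\exp(2k|\mathcal B|/n)$, by comparison with the binomial law
\citep[Theorem 4]{Hoeffding}. So $k_{\mathcal B}\le2k|\mathcal B|/n+x+\log J$ for all blocks, at
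level $x$. Finally, $(x+\log J)/m'\le CJ^2x/n\le C\sqrt{x/n}$.
\end{proof}

Since $Je^{-cm'}\le e^{-x_0}$, \eqref{eq:G} holds in all blocks at level $x_0$.

\begin{lemma}\label{lem:A}
Under the conditions of Theorem~\ref{thm:1}, a block of size $m$ yields a matrix $A$ that satisfies
\eqref{eq:A} at level $x_0$. If $kd\le cn$, such a matrix can be computed in polynomial time.
Neither construction uses $k$ or $M$.
\end{lemma}

\begin{proof}
Write $K_S=\sum_{i\in S}X_iX_i^\top$, and let $I$ and $O$ refer to the block. Assume \eqref{eq:G}
for the vectors $\Sigma^{-1/2}Y_i$. Search for a set $S$ with $|S|\ge(1-\eta)m$ such that
$K_S\preceq16K_{S'}$ for all $S'\subset S$ with $|S'|\ge(1-2\eta)m$. Since $k\le\eta m$, the set
$I$ qualifies. For any qualifying $S$, the choice $S'=S\cap I$ gives
$\frac m4\Sigma\preceq K_S\preceq64m\Sigma$. Take $A=4K_S/m$.

For the second claim, start with $S$ equal to the whole block. While some $i\in S$ has
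$X_i^\top K_S^{-1}X_i>C_3d/m$, delete it. At level $x_0$, all inliers have
$\|X_i\|_\Omega^2\le Cd$. So for $C_3$ large, no inlier is ever deleted. If $C_3kd/m\le1/2$, the
final set has $\tr(K_S^{-1}K_{S\cap O})\le1/2$. Thus
$\frac m4\Sigma\preceq K_S\preceq2K_I\preceq8m\Sigma$, and $A=4K_S/m$ again satisfies \eqref{eq:A}.
\end{proof}

\end{document}
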